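\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\red}{G_{\mathrm{red}}}
\newcommand{\e}{\mathrm{e}}

\title{Coned graphs, birooted components, and minima of Tutte polynomial posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The connected simple graphs with $n$ vertices and $m$ edges are ordered by their Tutte polynomials, in a way that compares $h$-vectors, reliability and chromatic coefficients all at once. An open problem, stated by Romero, asks whether the `balloon graph' is always the minimum of this order. We show that it is not. If the corank $m-n+1$ is large and at most $10^{-5}n^2$, then no graph is a minimum, even for the weaker Whitney order, and the number of minimal elements is unbounded as the density decreases. The obstructions are graphs with many coning vertices. We analyze them by counting `birooted components', a term that Cranford, Dochtermann, Haithcock, Marsh, Oh and Truman used for spanning trees of biconed graphs. We also show that the balloon graph is the minimum whenever $m>\binom{n-1}{2}$.
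\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial $T_G(x,y)$ of a connected graph $G$ contains many of its enumerative invariants. The coefficients of $T_G(x,1)$ form the $h$-vector of the graphic matroid, $T_G(1,y)$ determines the all-terminal reliability, and $T_G(x,0)$ determines the chromatic polynomial. Let $\C_{n,m}$ be the set of connected simple graphs with $n$ vertices and $m$ edges. Following Kahl and Luttrell \cite{KL}, for $G,H\in\C_{n,m}$ we write $H\preceq G$ if
\[
T_G(x,y)-T_H(x,y)=(x+y-xy)P(x,y)
\]
for a polynomial $P$ with nonnegative coefficients. This is a partial order once graphs with equal Tutte polynomials are identified. A minimum element, called \emph{Tutte-minimum}, solves the extremal problems for all of the invariants above simultaneously.

There is a natural candidate. The \emph{balloon graph} $L_{n,m}$ consists of a clique, one further vertex joined to part of the clique, and as many pendant edges as possible (see Section \ref{sec:prelim}). In \cite{Rom2} Romero states the following as an open problem.

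\begin{question}\label{q:main}
Is every balloon graph $L_{n,m}$ Tutte-minimum in $\C_{n,m}$?
\end{question}

Several of the consequences of a positive answer are known to hold. The balloon graph minimizes the number of spanning trees by work of Bogdanowicz \cite{Bog}, and the absolute values of the chromatic coefficients by work of Rodriguez and Satyanarayana \cite{RS}. Boesch, Satyanarayana and Suffel \cite{BSS} conjectured that it is the least reliable graph, and Petingi, Saccoman and Schoppmann \cite{PSS} proved this for $m>\binom{n-1}{2}$. For the full order, Kahl \cite{Kahl} showed that the compression of Kelmans \cite{Kel} moves a graph downward, so that every graph lies above a threshold graph. Kahl and Luttrell \cite{KL} described the whole poset for $m=n$, where the balloon graph is the minimum.

In \cite{CDHMOT} Cranford, Dochtermann, Haithcock, Marsh, Oh and Truman proved Stanley's $h$-vector conjecture for biconed graphs, building on work of Kook and Lee \cite{KookLee}. Their key step is to remove the edges of a canonical tree from a given spanning tree, and to record them as roots on the components that remain. Acyclicity then says that at most one component is \emph{birooted}. David, Lai, Oh and Wu \cite{DLOW} extended this to three coning vertices, viewing a birooted component as an edge between two of them.

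In this paper we use the same terminology for arbitrary spanning subgraphs, and we allow any number $d$ of coning vertices. Every birooted component beyond the first $d-1$ then forces a new independent cycle. We use this to show that, in a certain range, a graph with many coning vertices has more subgraphs of large nullity than a clique of the same corank. This answers Question \ref{q:main} in the negative.

\begin{theorem}[Theorem \ref{thm:many}]\label{thm:A}
There is a constant $c_0$ such that $\C_{n,m}$ has no Tutte-minimum graph whenever
\[c_0\le m-n+1\le 10^{-5}n^2.\]
Moreover, for every $q$ there are constants $c_q$ and $\delta_q>0$ such that the poset has at least $q$ minimal elements whenever $c_q\le m-n+1\le\delta_q n^2$.
\end{theorem}

Thus a minimum fails to exist for a positive proportion of all pairs $(n,m)$. Both statements also hold for the weaker Whitney order of \cite{Rom1}. They do not contradict the conjecture of \cite{BSS}, which concerns only the line $x=1$. An explicit instance needs just two coning vertices.

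\begin{theorem}[Section \ref{sec:example}]\label{thm:B}
There is no Tutte-minimum graph with $4853$ vertices and $9703$ edges.
\end{theorem}

At the dense end the answer is positive, and the theorem of \cite{PSS} extends from reliability to the entire Tutte polynomial.

\begin{theorem}[Theorem \ref{thm:dense}]\label{thm:C}
If $m\ge n$ and $m>\binom{n-1}{2}$, then $L_{n,m}$ is Tutte-minimum in $\C_{n,m}$.
\end{theorem}

We do not determine where, between these two ranges, the behavior changes. The competition behind Theorem \ref{thm:A}, between a clique and a set of dominating vertices, is familiar from upper tails of subgraph counts \cite{JOR,LZ}. We use no results from that theory.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and expresses the order in terms of nullity. Section \ref{sec:coned} contains the lemmas on birooted components, and Section \ref{sec:nomin} proves Theorem \ref{thm:A}. Section \ref{sec:example} works out the example of Theorem \ref{thm:B}. Section \ref{sec:dense} treats dense graphs, and Section \ref{sec:open} lists some questions.

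\section{Preliminaries}\label{sec:prelim}

\subsection{Nullity and balloon graphs}
Graphs may have loops and parallel edges unless they are called simple. For a graph $G=(V,E)$ and $A\subseteq E$, let $\kappa(A)$ be the number of components of $(V,A)$. The \emph{nullity} of $A$ is
\[\nu(A)=|A|-|V|+\kappa(A).\]
Adding an edge to $A$ raises the nullity by $0$ or $1$. The \emph{corank} of $G\in\C_{n,m}$ is $c=\nu(E)=m-n+1$. We always assume $c\ge1$, and we let $k=k(c)$ be the integer with
\[\binom{k-2}{2}<c\le\binom{k-1}{2},\qquad k\ge 3.\]

The \emph{balloon graph} $L_{n,m}$ is obtained from $K_{k-1}$ by adding a vertex joined to $c-\binom{k-2}{2}+1$ of its vertices, and then attaching $n-k$ pendant edges. Where the pendant edges are attached has no effect on the Tutte polynomial.

The \emph{width} $w(G)$ of $G\in\C_{n,m}$ is $n$ minus the number of bridges. Contracting all bridges gives a simple graph on $w(G)$ vertices with the same cycles as $G$. Note that $w(L_{n,m})=k$.

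\subsection{The Tutte and Whitney orders}
Put $\xi=x-1$ and $\zeta=y-1$, so that $x+y-xy=1-\xi\zeta$. For a connected graph,
\[T_G=\sum_{A\subseteq E}\xi^{\kappa(A)-1}\zeta^{\nu(A)}.\]
A loop contributes a factor $y$ and a bridge a factor $x$. For any other edge $f$ we have $T_G=T_{G-f}+T_{G/f}$. We use the relation $\preceq$ of the introduction for any two connected graphs with equal numbers of vertices and of edges.

Let $M_{i,j}(G)$ be the number of $A\subseteq E$ with $|A|=i$ and $\nu(A)\ge j$. For $G,H\in\C_{n,m}$ we write $H\preceq_W G$ if $M_{i,j}(H)\ge M_{i,j}(G)$ for all $i$ and $j$. By \eqref{eq:whitney} below, this is the \emph{Whitney order} of \cite{Rom1}.

For $0<p<1$, let $\Pr_{G,p}$ denote probability for the random set $A\subseteq E(G)$ that contains each edge independently with probability $p$.

\begin{lemma}\label{lem:order}
Let $G,H\in\C_{n,m}$.
\begin{enumerate}
\item If $H\preceq G$ then $H\preceq_W G$.
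\item If $H\preceq_W G$ then $w(H)\le w(G)$.
\item If $H\preceq_W G$ then $\Pr_{H,p}(\nu\ge j)\ge\Pr_{G,p}(\nu\ge j)$ for all $p$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of size $i$ and nullity $\nu$ contributes
\[\xi^{n-1-i}(\xi\zeta)^\nu=\xi^{n-1-i}\Bigl(1-(1-\xi\zeta)\sum_{j=1}^{\nu}(\xi\zeta)^{j-1}\Bigr)\]
to the Tutte polynomial. Both graphs have $\binom mi$ sets of size $i$, and so
\begin{equation}\label{eq:whitney}
T_G-T_H=(1-\xi\zeta)\sum_{i\ge0}\sum_{j\ge1}\bigl(M_{i,j}(H)-M_{i,j}(G)\bigr)\,\xi^{n-2-i+j}\zeta^{j-1}.
\end{equation}
Different pairs $(i,j)$ give different monomials. A polynomial with nonnegative coefficients in $x,y$ also has nonnegative coefficients in $\xi,\zeta$, which proves (1). For (2), observe that $M_{m-1,c}$ is the number of bridges. For (3), the probability in question is $\sum_iM_{i,j}\,p^i(1-p)^{m-i}$.
\end{proof}

\section{Coned graphs and birooted components}\label{sec:coned}

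We now adapt the terminology of \cite{CDHMOT} to edge sets that need be neither connected nor acyclic.

\begin{definition}
Fix a nonempty set $W\subseteq V(G)$ of \emph{coning vertices}, and let $\red=G-W$. Given $A\subseteq E(G)$, consider the spanning subgraph of $\red$ formed by the edges of $A$ that avoid $W$. A \emph{root} of one of its components is an edge of $A$ from that component to $W$. The component is \emph{birooted} if its roots reach exactly two vertices of $W$.
\end{definition}

\subsection{Many coning vertices}
When $|W|=2$ and $A$ is a spanning tree, the next lemma is the observation of \cite{CDHMOT} that at most one component is birooted.

\begin{lemma}\label{lem:birooted}
If $A$ has $\ell$ birooted components, then $\nu(A)\ge\ell-|W|+1$.
\end{lemma}

\begin{proof}
Suppose these components have $h$ vertices in total. Take a spanning tree of each, together with two of its roots. This gives $h+\ell$ edges of $A$ on at most $h+|W|$ vertices, so their nullity is at least $(h+\ell)-(h+|W|)+1$.
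\end{proof}

\subsection{Two coning vertices}
For $W=\{u,v\}$ there is an exact formula. For $z\notin W$, let $a_z$ and $b_z$ be the numbers of edges from $z$ to $u$ and to $v$. Write $[a]=1+y+\dots+y^{a-1}$, with $[0]=0$.

\begin{lemma}\label{lem:formula}
Suppose that $G$ is connected and loopless, that $\red$ has no edges, and that $\mu$ edges join $u$ and $v$. Then
\[
(y-1)\,T_G=y^{\mu}\prod_{z\notin W}\bigl(\xi+[a_z+b_z]\bigr)-(x+y-xy)\prod_{z\notin W}\bigl(\xi+[a_z]+[b_z]\bigr).
\]
\end{lemma}

\begin{proof}
Give a set $A$ the following weight. Each edge $uv$ in $A$ contributes a factor $\zeta$. A vertex $z$ contributes $\xi$ if it has no roots, and $\zeta^{h-1}$ if it has $h\ge1$ roots. This is the term of $A$ in the Tutte polynomial of the graph with $u$ and $v$ identified.

The weights of all sets add up to $S=y^\mu\prod(\xi+[a_z+b_z])$. The sets with no edge $uv$ and no birooted vertex have total weight $S_0=\prod(\xi+[a_z]+[b_z])$. These are exactly the sets that do not connect $u$ to $v$, and the term of such a set in $T_G$ is $\xi$ times its weight. The term of any other set is $\zeta^{-1}$ times its weight. Hence $T_G=\zeta^{-1}(S-S_0)+\xi S_0$, which is the claim.
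\end{proof}

This lets us move edges from $v$ to $u$. For simple graphs the following is Kahl's theorem on compression \cite{Kahl}. We need it with parallel edges.

\begin{lemma}\label{lem:shift}
Let $G$ be connected. Form $G'$ by replacing each pair $(a_z,b_z)$ by a pair $(a'_z,b'_z)$ with
\[a'_z+b'_z=a_z+b_z,\qquad 0\le b'_z\le\min(a_z,b_z).\]
Assume that $u$ and $v$ are adjacent, or that $b'_z>0$ for some $z$. Then $G'$ is connected and $G'\preceq G$.
\end{lemma}

\begin{proof}
In both graphs $u$ and $v$ are joined by a path that uses no edge of $\red$, and identifying $u$ with $v$ makes the two graphs equal. So $G'$ is connected, and an edge of $\red$ is a bridge of $G$ if and only if it is a bridge of $G'$.

We use induction on the number of edges of $\red$, removing loops as common factors $y$. The hypotheses survive the deletion of a non-bridge edge of $\red$. They also survive the contraction of any edge of $\red$, which adds the multiplicities at its two ends. By deletion and contraction we may therefore assume that $\red$ has no edges.

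Put $Y_z=\xi+[a_z]+[b_z]$ and $Y'_z=\xi+[a'_z]+[b'_z]$. These have nonnegative coefficients in $x,y$, because $a_z+b_z\ge1$. A direct expansion gives
\[Y'_z-Y_z=(y-1)\,y^{b'_z}\,[a_z-b'_z]\,[b_z-b'_z].\]
Changing one factor at a time, we see that $(\prod Y'_z-\prod Y_z)/(y-1)$ is a polynomial with nonnegative coefficients. By Lemma \ref{lem:formula} it equals $(T_G-T_{G'})/(x+y-xy)$.
\end{proof}

\section{Posets without a minimum}\label{sec:nomin}

By Lemma \ref{lem:order}, a minimum graph would need both the smallest width and the best chance of large nullity. We show that these demands conflict. The first step is an upper bound that depends only on the width.

\begin{lemma}\label{lem:upper}
Let $H$ be a connected simple graph with $w(H)\le K$, and let $p=1/(10K)$. For all integers $s,t\ge1$,
\[\Pr\nolimits_{H,p}(\nu\ge s+t)\le\frac1{s!}+14\Bigl(\frac{t}{50K}\Bigr)^{t}.\]
\end{lemma}

\begin{proof}
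Contracting the bridges does not change the distribution of $\nu$. We may therefore assume that $H$ is a subgraph of the complete graph on $K$ vertices.

Suppose $\nu(A)\ge s+t$, and let $r$ components of $A$ contain a cycle. Together these components have $\nu(A)-r$ more edges than vertices. So either $A$ contains $s$ vertex-disjoint cycles, or for some $h\ge 1$ there are $h$ vertices spanning at least $h+t$ edges of $A$.

The expected number of cycles in $A$ is $\lambda\le\sum_{h\ge3}(Kp)^h/(2h)<1$. Disjoint cycles occur independently, so the first event has probability at most $\lambda^s/s!\le1/s!$.

For the second event we use $(h+t)!\ge h!\,h^t$ and $h!\ge(h/\e)^h$. For fixed $h$ its probability is at most
\[
\binom Kh\binom{\binom h2}{h+t}p^{h+t}\le\frac{K^h}{h!}\cdot\frac{(h^2p/2)^{h+t}}{h!\,h^t}\le\Bigl(\frac{\e^2}{20}\Bigr)^h\Bigl(\frac{h}{20K}\Bigr)^t.
\]
Let $b=0.92$. The function $h^t\e^{-bh}$ is largest at $h=t/b$, so $h^t\le(t/(\e b))^t\e^{bh}$. Also $20\e b>50$ and $\e^{2+b}/20<\e^{-0.075}$. Summing over $h$ gives at most
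\[\Bigl(\frac t{50K}\Bigr)^t\sum_{h\ge1}\e^{-0.075h}\le\frac1{0.075}\Bigl(\frac t{50K}\Bigr)^t\le14\Bigl(\frac t{50K}\Bigr)^t.\qedhere\]
\end{proof}

Next we build a coned graph that exceeds this bound. Recall that $k=k(c)$ satisfies $c=(1+o(1))k^2/2$ as $c\to\infty$.

\begin{lemma}\label{lem:lower}
Fix an integer $\alpha\ge1$. For all sufficiently large $c$ there is a connected simple graph $F$ of corank $c$ with at most $221\alpha^2k$ vertices, and there are $p$ and $j$, such that
\[\Pr\nolimits_{F,p}(\nu\ge j)>\Pr\nolimits_{H,p}(\nu\ge j)\]
for every connected simple graph $H$ with $w(H)\le\alpha k$.
\end{lemma}

\begin{proof}
All asymptotics are for $c\to\infty$ with $\alpha$ fixed. Set
\[
\theta=\frac1{440\alpha^2},\quad d=\lfloor\theta k\rfloor,\quad p=\frac1{10\alpha k},\quad s=\Bigl\lceil\frac d{\sqrt{\log d}}\Bigr\rceil,\quad t=4d,\quad j=s+t.
\]
Write $c-\binom{d-1}2=N(d-1)+\rho$ with $0\le\rho\le d-2$. Let $F$ consist of a clique $W$ on $d$ coning vertices, $N$ pairwise nonadjacent vertices joined to all of $W$, and one more vertex joined to $\rho+1$ vertices of $W$. Its corank is $\binom{d-1}2+N(d-1)+\rho=c$. We have
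\begin{equation}\label{eq:N}
N(d-1)=(1+o(1))\,(1-\theta^2)\,k^2/2.
\end{equation}
So $F$ has $d+N+1\le(\theta+\frac1{2\theta}+o(1))k\le221\alpha^2k$ vertices.

We first bound the probability for $F$ from below. Each of the $N$ vertices is a component of the reduced graph. They are birooted independently, each with probability
\[\beta=\binom d2p^2(1-p)^{d-2}.\]
Let $\ell=d+j=(5+o(1))d$. By Lemma \ref{lem:birooted}, if $\ell$ of them are birooted then $\nu\ge j$. Hence
\[
\Pr\nolimits_{F,p}(\nu\ge j)\ge\binom N\ell\beta^\ell(1-\beta)^{N}\ge\frac{((N-\ell)\beta)^\ell}{\ell!}\,(1-\beta)^N.
\]
From \eqref{eq:N} we get
\[
N\beta=(1+o(1))\,(1-\theta^2)(1-p)^{d-2}\,\frac d{400\alpha^2},\qquad\frac\ell N=(1+o(1))\frac{10\theta^2}{1-\theta^2}.
\]
Here $\theta^2<10^{-5}$ and $(1-p)^{d-2}\ge1-dp\ge1-1/4400$. For large $c$ it follows that
\[(N-\ell)\beta\ge\frac d{401\alpha^2}\qquad\text{and}\qquad N\beta\le\frac d{200}.\]
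Since $\beta\le1/2$, we have $(1-\beta)^N\ge\e^{-2N\beta}\ge\e^{-d/100}$. Stirling's formula gives $\ell!=(\ell/\e)^\ell\e^{o(d)}$, and so
\begin{equation}\label{eq:lower}
\Pr\nolimits_{F,p}(\nu\ge j)\ge\Bigl[\Bigl(\frac{\e}{2005\alpha^2}\Bigr)^5\e^{-1/100}\Bigr]^d\e^{-o(d)}\ge\bigl(4\cdot10^{-15}\alpha^{-10}\bigr)^d
\end{equation}
for large $c$. The last step uses $(\e/2005)^5\e^{-1/100}>4.5\cdot10^{-15}$.

Now suppose $w(H)\le\alpha k$, and apply Lemma \ref{lem:upper} with $K=\alpha k$. We have $t/(50K)\le1/(5500\alpha^3)$ and $5500^{-4}<1.1\cdot10^{-15}$. Moreover $\log s!=(1+o(1))\,d\sqrt{\log d}$, so $1/s!$ is eventually smaller than any fixed exponential in $d$. For large $c$, independently of $H$, this gives
\[
\Pr\nolimits_{H,p}(\nu\ge j)\le\frac1{s!}+14\bigl(5500\alpha^3\bigr)^{-4d}\le\bigl(2\cdot10^{-15}\alpha^{-10}\bigr)^d,
\]
which is less than \eqref{eq:lower}.
\end{proof}

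Applying the lemma at a sequence of widths yields the main result.

\begin{theorem}\label{thm:many}
Define $\alpha_0=1$ and $\alpha_{i+1}=221\alpha_i^2$. For each $q\ge2$ there is a constant $c_q$ with the following property. If $c=m-n+1\ge c_q$ and $n\ge\alpha_{q-1}k(c)$, then $\C_{n,m}$ has at least $q$ minimal elements with distinct Tutte polynomials. This holds both for $\preceq$ and for $\preceq_W$.
\end{theorem}

\begin{proof}
Let $G_0=L_{n,m}$. For $1\le i\le q-1$, take the graph $F$ of Lemma \ref{lem:lower} with $\alpha=\alpha_{i-1}$. It has at most $\alpha_ik\le n$ vertices, so we can attach pendant edges to obtain $G_i\in\C_{n,m}$. This does not change the distribution of $\nu$. For every $i$ we have $w(G_i)\le\alpha_ik$.

Suppose $H\preceq_WG_i$ and $i<i'$. By Lemma \ref{lem:order}(2), $w(H)\le\alpha_ik\le\alpha_{i'-1}k$. Lemmas \ref{lem:lower} and \ref{lem:order}(3) then show that $H\not\preceq_WG_{i'}$. So no graph lies below two of $G_0,\dots,G_{q-1}$ in the Whitney order. By Lemma \ref{lem:order}(1), the same holds in the Tutte order. In either order, choose a minimal element below each $G_i$.
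\end{proof}

If $c\le\delta n^2$, then $n\ge(1+o(1))\,k/\sqrt{2\delta}$ as $c\to\infty$. The hypothesis on $n$ therefore holds for large $c$ whenever $2\delta\alpha_{q-1}^2<1$. For $q=2$ we may take $\delta=10^{-5}$, because $2\cdot221^2=97682$. This proves Theorem \ref{thm:A}.

\section{Worked example}\label{sec:example}

We illustrate the mechanism with a biconed graph, for which a single coefficient can be compared directly. Let $c=\binom{99}2=4851$, and let $B$ consist of an edge $uv$ together with $c$ further vertices, each joined to $u$ and $v$ only. Then $n=4853$ and $m=9703$. The balloon graph is $K_{100}$ with pendant edges. We compare the numbers $M_{10,4}$.

A set of ten edges of $B$ has nullity at least $4$ in exactly two cases. Either it has five birooted vertices, or it consists of $uv$, the roots of four birooted vertices, and one more edge. Hence
\[M_{10,4}(B)=\binom c5+2(c-4)\binom c4=11\binom{4851}5>2.45\cdot10^{17}.\]

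Now let $H\in\C_{n,m}$ have $w(H)\le100$, so that its cycles may be viewed inside $K_{100}$. A set counted by $M_{10,4}(H)$ contains a union of cycles $A'$ of nullity exactly $4$, with at most ten edges. Each component of $A'$ has some number $h\ge3$ of vertices, and nullity at most $\binom{h-1}2$. Also $|A'|=4+\sum(h-1)$, summed over the components. This leaves the following cases.
\[
\begin{array}{c|c|l}
\text{component sizes}&|A'|&\text{upper bound on the number of }A'\\ \hline
5&8&\binom{100}5\binom{10}8\\[2pt]
6&9&\binom{100}6\binom{15}9\\[2pt]
3,4&9&\binom{100}7\binom73\\[2pt]
7&10&\binom{100}7\binom{21}{10}\\[2pt]
3,5&10&\binom{100}8\binom83\binom{10}7\\[2pt]
4,4&10&\binom{100}8\cdot\frac12\binom84\binom{12}{10}
\end{array}
\]
Each $A'$ extends to ten edges in at most $\binom m{10-|A'|}$ ways. Collecting the rows by $|A'|$ gives
\begin{align*}
M_{10,4}(H)&\le45\tbinom{100}5\tbinom{9703}2+9703\Bigl(5005\tbinom{100}6+35\tbinom{100}7\Bigr)+\Bigl(352716\tbinom{100}7+9030\tbinom{100}8\Bigr)\\
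&<(1.595+0.634+0.074)\cdot10^{17}<M_{10,4}(B).
\end{align*}
By Lemma \ref{lem:order}(2), any graph $H\preceq_WL_{n,m}$ has $w(H)\le100$, and so it satisfies $H\not\preceq_WB$. Thus neither order has a minimum, which proves Theorem \ref{thm:B}.

\section{The dense case}\label{sec:dense}

In this section we show that the balloon graph is the minimum when few edges are missing. Compression alone does not suffice, since it changes no threshold graph up to isomorphism. We need a second move. Call a vertex \emph{dominating} if it is adjacent to all other vertices.

\begin{lemma}\label{lem:exchange}
Let $G$ be a simple graph, and let $v$ be a vertex whose set of neighbors $W$ consists of dominating vertices. Let $u\ne v$ be a vertex whose non-neighbors in $G-v$ are $u_1,\dots,u_r$, where $1\le r<|W|$. Choose distinct $w_1,\dots,w_r\in W$. Form $G'$ by adding the edges $uu_1,\dots,uu_r$ and deleting the edges $vw_1,\dots,vw_r$. Then $G'\preceq G$.
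\end{lemma}

\begin{proof}
None of $u,u_1,\dots,u_r$ lies in $W$. Let $G^+$ be $G$ with the edges $uu_i$ added, so that in $G^+$ the vertex $u$ is adjacent to every vertex except $v$. For $1\le j\le r$ define
\[
D_j=(G^+-vw_1-\dots-vw_{j-1})/vw_j,\qquad D'_j=(G^+-uu_1-\dots-uu_{j-1})/uu_j.
\]
Both $G$ and $G'$ are connected. Deleting and contracting the edges one at a time therefore gives
\[T_{G^+}=T_{G'}+\sum_jT_{D_j}=T_G+\sum_jT_{D'_j}.\]
So $T_G-T_{G'}=\sum_j(T_{D_j}-T_{D'_j})$, and it is enough to show that $D'_j\preceq D_j$.

Let $H=G-\{u,v\}$ and $U=V(H)\setminus W$, and let $Z$ be the set of neighbors of $u_j$ in $U$. In each of $D_j$ and $D'_j$, call the contracted vertex $0$.

In $D_j$, rename $u$ as $w_j$. Then $D_j-0=H$. The vertex $0$ has two edges to each vertex of $W\setminus\{w_1,\dots,w_j\}$, and one edge to every other vertex.

In $D'_j$, rename $v$ as $u_j$. Then $D'_j-0$ is $H$ without the edges from $u_j$ to $Z$. The vertex $0$ has two edges to each vertex of $W$. Its remaining edges are one to each vertex of $U\setminus\{u_1,\dots,u_j\}$, and one more to each vertex of $Z$.

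We pass from $D_j$ to $D'_j$ by Lemma \ref{lem:shift}. First, for $i=1,\dots,j$, replace the edge $0u_i$ by a second edge $0w_i$. This is an instance of the lemma for the adjacent coning vertices $(w_i,u_i)$. Indeed, the multiplicities at $0$ change from $(1,1)$ to $(2,0)$, and every other vertex $z$ has $b'_z=b_z\le1=a_z$.

Next, replace each edge $u_jz$ with $z\in Z$ by an edge $0z$. This is an instance of the lemma for the coning vertices $(0,u_j)$. Indeed, $b'_z=0$ for $z\in U\setminus\{u_j\}$, and the multiplicities at each $z\in W$ stay equal to $(2,1)$. The resulting graph is $D'_j$.
\end{proof}

\begin{theorem}\label{thm:dense}
If $m\ge n$ and $m>\binom{n-1}2$, then $L_{n,m}\preceq G$ for every $G\in\C_{n,m}$.
\end{theorem}

\begin{proof}
Every graph in $\C_{n,m}$ is missing at most $n-2$ edges, and $L_{n,m}$ is $K_{n-1}$ with one vertex added. Among the graphs $H\in\C_{n,m}$ with $H\preceq G$, choose one whose minimum degree $d$ is as small as possible. Let $v$ have degree $d$ in $H$. We show that $H-v$ is complete, so that $H\cong L_{n,m}$.

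We first claim that every neighbor $w$ of $v$ is dominating. Suppose $w$ is not adjacent to some vertex $u\ne w$. The vertices $u$ and $v$ are adjacent or have a common neighbor, since otherwise at least $n-1$ edges would be missing. Apply Lemma \ref{lem:shift} to $(u,v)$ with $b'_z=\min(a_z,b_z)$. This gives a graph in $\C_{n,m}$ below $H$ in which $v$ has lost the neighbor $w$ and gained none. That contradicts the choice of $H$.

Now suppose some vertex $u$ has $r\ge1$ non-neighbors in $H-v$. Counting missing edges gives $(n-1-d)+r\le n-2$, so $r<d$. Lemma \ref{lem:exchange} then gives a graph in $\C_{n,m}$ below $H$ in which $v$ has degree $d-r$. This is again a contradiction.
\end{proof}

\section{Open questions and future directions}\label{sec:open}

We close with some questions left open by these results.

\begin{question}
Is there an $\varepsilon>0$ such that $L_{n,m}$ is Tutte-minimum whenever $m\ge(1-\varepsilon)\binom n2$? If so, is there a critical density?
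\end{question}

Theorem \ref{thm:A} shows that a critical density, if there is one, is positive. We have not tried to optimize the constant $10^{-5}$. Lemma \ref{lem:exchange} applies in any graph that meets its hypotheses, but it gives nothing once the vertices of small degree have too many non-neighbors.

\begin{question}
What is the smallest corank for which some $\C_{n,m}$ has no Tutte-minimum graph?
\end{question}

Section \ref{sec:example} shows that it is at most $4851$. The estimate there is a union bound, so the true value may be much smaller.

\begin{question}
Is $(x+y-xy)\bigl(T_G(x,y)-T_{L_{n,m}}(x,y)\bigr)\ge0$ for all $G\in\C_{n,m}$ and all real $x,y\ge1$?
\end{question}

This is the pointwise form of Question \ref{q:main}, and Theorem \ref{thm:dense} proves it for $m>\binom{n-1}2$. It would imply that the balloon graph has the fewest forests and the largest ferromagnetic Potts partition function. Our examples produce negative coefficients in \eqref{eq:whitney}, but they do not show that the sum itself takes a negative value.

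\begin{thebibliography}{99}

\bibitem{BSS} F.~T. Boesch, A.~Satyanarayana, and C.~L. Suffel, \emph{Least reliable networks and the reliability domination}, IEEE Trans. Commun. 38 (1990), 2004--2009.

\bibitem{Bog} Z.~R. Bogdanowicz, \emph{Undirected simple connected graphs with minimum number of spanning trees}, Discrete Math. 309 (2009), 3074--3082.

\bibitem{CDHMOT} P.~Cranford, A.~Dochtermann, E.~Haithcock, J.~Marsh, S.~Oh, and A.~Truman, \emph{Biconed graphs, weighted forests, and $h$-vectors of matroid complexes}, Electron. J. Combin. 28 (2021).

\bibitem{DLOW} J.~David, P.~Lai, S.~Oh, and C.~Wu, \emph{Triconed graphs, weighted forests, and $h$-vectors of matroid complexes}, arXiv:2109.01233.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski, \emph{Upper tails for subgraph counts in random graphs}, Israel J. Math. 142 (2004), 61--92.

\bibitem{Kahl} N.~Kahl, \emph{Extremal graphs for the Tutte polynomial}, J. Combin. Theory Ser. B 152 (2022), 121--152.

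\bibitem{KL} N.~Kahl and K.~Luttrell, \emph{On maximum graphs in Tutte polynomial posets}, Discrete Appl. Math. 339 (2023), 78--88; arXiv:2410.01120.

\bibitem{Kel} A.~K. Kelmans, \emph{On graphs with randomly deleted edges}, Acta Math. Acad. Sci. Hungar. 37 (1981), 77--88.

\bibitem{KookLee} W.~Kook and K.-J. Lee, \emph{M\"obius coinvariants and bipartite edge-rooted forests}, European J. Combin. 71 (2018), 180--193.

\bibitem{LZ} E.~Lubetzky and Y.~Zhao, \emph{On the variational problem for upper tails in sparse random graphs}, Random Structures Algorithms 50 (2017), 420--436.

\bibitem{PSS} L.~Petingi, J.~T. Saccoman, and L.~Schoppmann, \emph{Uniformly least reliable graphs}, Networks 27 (1996), 125--131.

\bibitem{RS} J.~Rodriguez and A.~Satyanarayana, \emph{Chromatic polynomials with least coefficients}, Discrete Math. 172 (1997), 115--119.

\bibitem{Rom1} P.~Romero, \emph{An algebraic characterization of strong graphs}, arXiv:2412.20702.

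\bibitem{Rom2} P.~Romero, \emph{Characterization of locally most split reliable graphs}, arXiv:2503.15453.

\end{thebibliography}

\end{document}
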